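\documentclass{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\A}{\mathcal{A}}
\newcommand{\curl}{\operatorname{curl}}
\begin{document}

\title{Complete covariant first-class conversion of interacting higher derivative Chern-Simons-Proca models and $p$-form theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a large class of interacting theories of differential forms, in any dimension, we determine when there is an equivalent manifestly Lorentz-covariant theory with only first-class constraints. The answer depends only on the kinetic term of the forms of middle degree. When it is positive, the conversion is given in closed form. The class contains the non-Abelian, self-interacting Maxwell-Chern-Simons-Proca models of every derivative order. At even order these can always be converted. At odd order they cannot, but they can once a definite number of decoupled Chern-Simons fields is added. The Hamiltonian path integrals of the converted theories reduce to covariant Lagrangian ones.
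\end{abstract}

\section{Introduction}

A theory with second-class constraints is often easier to quantize once it has been rewritten as a gauge theory. One way is to add variables to the phase space \cite{FS,BT}. Another is gauge-unfixing (GU), which keeps half of the constraints as gauge generators and regards the rest as gauge conditions \cite{MR,V}. Both methods single out a time direction, and neither guarantees a manifestly Lorentz-covariant Lagrangian at the end. The relativistic status of the conversion variables is listed as an open question in \cite{BL}. The difficulty is clearest for constraints that come from a Chern-Simons (CS) term. Their conversion gives Wess-Zumino actions without manifest Lorentz invariance \cite{B,SD,NA}, and the covariant first-class form of the Abelian CS theory in \cite{Sym} uses infinitely many auxiliary fields.

Sararu \cite{S} applied the GU method to the Maxwell-Proca field with the extended CS term of \cite{DJ2} (the MECS-Proca model),
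\begin{equation}\label{mecs}
S=\int d^3x\left[-\frac a4F_{\mu\nu}F^{\mu\nu}+\frac1{2b}\varepsilon_{\mu\nu\rho}(\Box A^\mu)\partial^\nu A^\rho-\frac{m^2}2A_\mu A^\mu\right].
\end{equation}
The outcome was two covariant gauge theories, one with a St\"uckelberg scalar and one with two CS-coupled $1$-forms. That unfixing is partial, since a pair of second-class constraints produced by the third-order term is kept. It also concerns a single free Abelian field.

Here we ask for a \emph{complete} conversion, in which no second-class constraint remains, and we allow interactions, non-Abelian symmetries, any derivative order and any dimension $D\ge3$. We consider actions
\begin{equation}\label{S}
S[\A]=\int\Big[\tfrac12\langle\A,d\A\rangle-U(\A)\Big],
\end{equation}
where $\A$ is a collection of forms and $U$ is a potential. We assume only that each temporal component of a form is either auxiliary or pure gauge. Our main result is that a complete covariant conversion exists if and only if the pairing $\langle\ ,\ \rangle$ has a Lagrangian subspace among the forms of degree $(D-1)/2$. There is thus no condition in even dimensions. The converted Lagrangian contains only first derivatives, is polynomial when $U$ is, and remains purely first-class when coupled to Einstein gravity. The model (\ref{mecs}) violates the condition, so the partial unfixing of \cite{S} cannot be completed covariantly. One decoupled CS field removes the obstruction.

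Several ingredients are known. Actions of type (\ref{S}) have been studied as deformations of topological theories \cite{AK,ABKK}. Conversion by substitutions containing derivatives of new fields appears in \cite{DK}. Ref.~\cite{L} gives a general covariant, iterative method for including St\"uckelberg fields, based on the involutive closure of the field equations. Shifts by the divergence of an antisymmetric tensor occur there and in \cite{AL}. Adding a CS term of opposite sign is the idea behind the master action of \cite{DJ1}, which was extended to nonlinear and higher derivative models in \cite{IW,Baz}. Our contributions are the shift along a polarization, the proof that it removes every second-class constraint of the interacting theory, and the matching obstruction.

Section \ref{s2} carries out the complete conversion for the model (\ref{mecs}). Section \ref{s3} treats the general case: it derives the obstruction, constructs the first-class system and its path integral, and applies the results to planar models of arbitrary order. Section \ref{s4} contains the conclusions. Throughout, fields are bosonic and globally defined, and boundary terms are dropped. Constraint surfaces are assumed regular, as usual in Dirac's method \cite{HT}.

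\section{The MECS-Proca model}\label{s2}

We use the metric $(+--)$, $\varepsilon^{012}=1$ and $(\curl A)^\mu=\varepsilon^{\mu\nu\rho}\partial_\nu A_\rho$. Put $f=\curl A$ and $\kappa=-1/b$. Since $\curl\curl A=\partial(\partial\cdot A)-\Box A$, the Lagrangian (\ref{mecs}) is
\begin{equation}
\mathcal L=\frac\kappa2f\cdot\curl f-\frac a2f\cdot f-\frac{m^2}2A\cdot A .
\end{equation}
We add the term $-\frac\kappa2C\cdot\curl C$ for a new field $C$. This field is decoupled and has no local degrees of freedom. We then substitute $C=f-c$ and $A\to A-\partial\varphi$. The third-order terms cancel, leaving
\begin{equation}\label{L2}
\mathcal L'=-\frac a2(\curl A)^2+\kappa\curl A\cdot\curl c-\frac\kappa2c\cdot\curl c-\frac{m^2}2(A-\partial\varphi)^2 .
\end{equation}

In the rest of this section, lower spatial indices are summed with the Euclidean metric. Let $E_i=\dot A_i-\partial_iA_0$ and $B=\varepsilon_{ij}\partial_iA_j$, and define $E^c_i$ and $B^c$ from $c$ in the same way. Then
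\begin{align}
\mathcal L'={}&\frac a2(E_iE_i-B^2)+\kappa(BB^c-E_iE^c_i)-\kappa c_0B^c+\frac\kappa2\varepsilon_{ij}c_i\dot c_j\nonumber\\
&-\frac{m^2}2(\dot\varphi-A_0)^2+\frac{m^2}2(A_i-\partial_i\varphi)^2 .
\end{align}
The momenta of $A_i$, $c_j$ and $\varphi$ are
\begin{equation}
p_i=aE_i-\kappa E_i^c,\qquad \pi_j=-\kappa E_j+\frac\kappa2\varepsilon_{ij}c_i,\qquad p=-m^2(\dot\varphi-A_0).
\end{equation}
These relations can be solved for the velocities, so the only primary constraints are $p^0\approx0$ and $\pi^0\approx0$. With $e_j=-\pi_j/\kappa+\frac12\varepsilon_{ij}c_i$, the Hamiltonian is
\begin{align}
H=\int d^2x\Big[&p_ie_i-\frac a2(e_ie_i-B^2)-\kappa BB^c-\frac{p^2}{2m^2}\nonumber\\
&-\frac{m^2}2(A_i-\partial_i\varphi)^2+A_0G_1+c_0G_2\Big],
\end{align}
where the secondary constraints are
\begin{equation}
G_1=p-\partial_ip_i,\qquad G_2=\kappa(\partial_ie_i+B^c)=-\partial_i\pi_i+\frac\kappa2B^c .
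\end{equation}
The constraint $G_1$ generates $\delta A_i=\partial_i\alpha$, $\delta\varphi=\alpha$. The constraint $G_2$ generates $\delta c_i=\partial_i\beta$, $\delta\pi_j=\frac\kappa2\varepsilon_{ij}\partial_i\beta$, which leaves $e_j$ and $B^c$ unchanged. Hence $G_1$ and $G_2$ commute with each other, with themselves and with $H$. The algorithm stops, and all four constraints are first-class. There are $(14-2\times4)/2=3$ degrees of freedom, the number found in \cite{S}.

The Hamiltonian is linear in $p_i$. In the path integral, integration over $p_i$ gives $\delta(E_i-e_i)$, which removes the integral over $\pi_i$. The integral over $p$ is Gaussian. Up to a constant,
\begin{equation}
Z=\int\mathcal D(A_\mu,c_\mu,\varphi)\,\mu\,\exp\Big(\mathrm i\int d^3x\,\mathcal L'\Big),
\end{equation}
where $\mu$ stands for gauge conditions on the fields and their determinant. Thus (\ref{L2}) is a complete covariant conversion of the MECS-Proca model with one decoupled CS field. We shall see that this extra field cannot be omitted.

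\section{Interacting theories of forms}\label{s3}

\subsection{Hamiltonian analysis}\label{s31}

Let spacetime have dimension $D\ge3$ and a Lorentzian metric. The fields $\A=(\A^I)$ are real forms of degrees $0\le p_I\le D-1$. Those of degree $p$ take values in a finite-dimensional space $W_p$, and $W=\bigoplus_pW_p$. In (\ref{S}),
\begin{equation}
\langle\alpha,\beta\rangle=g_{IJ}\,\alpha^I\wedge\beta^J,\qquad g_{IJ}=(-1)^{(p_I+1)(p_J+1)}g_{JI},
\end{equation}
where $g$ is a constant invertible matrix pairing $W_p$ with $W_{D-1-p}$. The sign makes $\int\langle\alpha,d\beta\rangle$ symmetric. The potential $U$ is any $D$-form built covariantly from $\A$ and the metric, without derivatives. It includes the cubic vertices of non-Abelian theories.

Choose a time function $t$ with spacelike level sets, and split each form as $\alpha=\alpha_s+dt\wedge\alpha_t$. The velocities of the temporal components $\A_t$ do not occur in $S$. We assume that $\bigoplus_{p\ge1}W_p=W^{\rm m}\oplus W^{\rm g}$, degree by degree, with two properties.
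\begin{itemize}
\item[(R1)] The matrix $U_{tt}$ of second derivatives of $U$ with respect to the temporal components of the $W^{\rm m}$-valued fields is invertible in the region of field space considered.
\item[(R2)] $S$ is invariant under $\delta\A=d\epsilon+\rho(\A)\epsilon$ for arbitrary $W^{\rm g}$-valued forms $\epsilon$ of one degree lower, where $\rho$ contains no derivatives.
\end{itemize}
The first-order forms of sigma models, of Yang-Mills theory and of massive $p$-forms have these properties. For $1$-forms in $D=3$ with $U=\frac12M_{IJ}\A^I\wedge*\A^J+O(\A^3)$, one takes $W^{\rm g}=\ker M$. Then (R1) holds automatically near $\A=0$, and (R2) says that the interactions keep the gauge symmetries of the free theory.

One may want the conversion to respect a rigid internal symmetry. Let $\Gamma$ be a compact group, possibly trivial, that acts linearly on each $W_p$ and preserves $g$, $U$ and the splitting. Put $r=(D-1)/2$. We call the model \emph{polarizable} if $D$ is even, or if $W_r$ has a $\Gamma$-invariant Lagrangian subspace, meaning one of half the dimension on which $g$ vanishes. On $W_r$ the matrix $g$ is antisymmetric for even $r$ and symmetric for odd $r$. For trivial $\Gamma$ the condition is therefore empty unless $D=4k+3$. In that case it says that $g$ has signature zero on $W_r$.

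We first show that polarizability is necessary. For this part, spacetime is Minkowski space, $\A=0$ is a solution at which (R1) holds, and $\rho(0)=0$. Let $K=SO(D-1)\times\Gamma$. By a \emph{complete conversion} of $S$ we mean a local, translation-invariant Hamiltonian system with finitely many canonical pairs $(q,\pi)$ such that:
\begin{itemize}
\item[(C1)] $K$ is a symmetry acting linearly on the $q$'s and contragrediently on the $\pi$'s, and the origin is a static solution;
\item[(C2)] all constraints are first-class;
\item[(C3)] the system is related to $S$ by finitely many $K$-covariant, translation-invariant steps that are regular at the origin.
\end{itemize}
The steps allowed in (C3) are invertible local changes of variables, adding or removing auxiliary fields, adding or removing fields that do not occur in the action, and imposing or lifting canonical gauge conditions whose brackets with the corresponding constraints have a local inverse. The definition covers local rotation-covariant GU, conversion by extra canonical pairs of tensors, and the Hamiltonian form of a covariant St\"uckelberg action. It asks for less than Lorentz covariance.

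Linearize a system at the origin and keep only spatially constant fields. Let $\mathcal P$ be the reduced phase space of the resulting mechanical system, that is, its space of solutions modulo the null directions of the symplectic form. It is a finite-dimensional symplectic representation of $K$. Each step in (C3) restricts to a step of the same kind for the mechanical system, and such steps preserve the reduced phase space \cite{HT,BHS}. So $S$ and its conversions have the same $\mathcal P$.

Consider a complete conversion. The constraints of its linearization are the linearized primary constraints and their iterated brackets with the quadratic Hamiltonian. They are linearizations of first-class constraints, whose brackets vanish at the origin. Hence they commute, and they still do for constant fields. It follows that $\mathcal P=N^\perp/N$, where $N$ is an isotropic $K$-invariant subspace of the space of constant $(q,\pi)$. In a linear symplectic reduction, a Lagrangian subspace descends to a Lagrangian subspace. The image of $\{q=0\}\cap N^\perp$ is therefore a \emph{$K$-invariant Lagrangian subspace} of $\mathcal P$.

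Now we compute $\mathcal P$ from $S$. By (R2) and $\rho(0)=0$, the integral of the quadratic part of $U$ is invariant under $\delta\A=d\epsilon$. As $U$ has no derivatives, this quadratic part does not contain the $W^{\rm g}$-valued fields. For constant fields, the remaining temporal components are auxiliary by (R1). What is left is an unconstrained system on
\begin{equation}\label{P}
\mathcal P=\bigoplus_p\Lambda^p\otimes W_p,\qquad\Lambda^p=\Lambda^p(\mathbb R^{D-1}).
\end{equation}
Its symplectic form is, up to signs, the wedge product tensored with $g$.

Let $D$ be odd, and suppose that (\ref{P}) has an invariant Lagrangian subspace. Under $SO(2r)$, the complexification of $\Lambda^r$ is the sum of two inequivalent irreducible representations $\Lambda^\pm$, the eigenspaces of the Hodge star. Neither occurs in $\Lambda^p$ for $p\ne r$ \cite{FH}. So the subspace splits, and its part $\mathcal N$ in $\Lambda^r\otimes W_r$ is Lagrangian there. There are two cases.

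If $r$ is even, $\Lambda^\pm$ are real and orthogonal, and the wedge product is definite on each. By Schur's lemma, $\mathcal N=(\Lambda^+\otimes N_+)\oplus(\Lambda^-\otimes N_-)$ with $N_\pm\subset W_r$ invariant under $\Gamma$. Both are isotropic for $g$. By counting dimensions, both are Lagrangian.

If $r$ is odd, $\Lambda^\pm$ are complex conjugate and the wedge product pairs one with the other. Hence $\mathcal N_{\mathbb C}=(\Lambda^+\otimes N_0)\oplus(\Lambda^-\otimes\bar N_0)$, where $N_0\subset(W_r)_{\mathbb C}$ is $\Gamma$-invariant, has half the dimension and satisfies $g(N_0,\bar N_0)=0$. Write $W_r=W_+\oplus W_-$, with $W_\pm$ invariant and orthogonal and $\pm g$ positive on $W_\pm$. The space $N_0$ meets neither complexified summand, so it is the graph of a $\Gamma$-isomorphism between them. The real representations $W_\pm$ then have the same character and are isomorphic. By polar decomposition the isomorphism can be taken isometric. Its graph is an invariant Lagrangian subspace of $W_r$.

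We have proved the following.

\medskip\noindent\textbf{Theorem 1.} \emph{A model that is not polarizable has no complete conversion, whatever its interactions.}

\subsection{The construction of the first-class system}\label{s32}

Now let the model be polarizable. The metric is again arbitrary, and no assumption about a vacuum is needed. For odd $D$, let $P_r\subset W_r$ be an invariant Lagrangian subspace. It has an invariant Lagrangian complement $Q_r$. Indeed, take any invariant complement and apply $1-\frac12T$ to it, where the map $T$ into $P_r$ is defined by $g(Tv,v')=g(v,v')$ for $v,v'$ in the complement. For even $D$, put $P_r=Q_r=0$. Then
\begin{equation}
P=P_r\oplus\bigoplus_{p>r}W_p,\qquad Q=Q_r\oplus\bigoplus_{p<r}W_p
\end{equation}
are isotropic and dual to each other. Up to a total derivative, the kinetic term is $\langle\A^P,d\A^Q\rangle$.

We introduce two sets of fields. To each $P$-valued $p$-form we associate a $(D-1-p)$-form $y$. To each $W^{\rm m}$-valued $p$-form we associate a $(p-1)$-form $\lambda$. Define
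\begin{equation}\label{sub}
\tilde\A=\A+*dy+d\lambda,\qquad S'[\A,y,\lambda]=S[\tilde\A].
\end{equation}
The shift $d\lambda$ drops out of the kinetic term. The shift $*dy$ is $P$-valued, so it is not differentiated. Therefore
\begin{equation}\label{Sp}
S'=\int\Big[\langle\A^P+*dy,\,d\A^Q\rangle-U(\A+*dy+d\lambda)\Big].
\end{equation}
This Lagrangian is manifestly covariant and $\Gamma$-invariant, and it contains only first derivatives. It is invariant under
\begin{equation}\label{gt}
\delta y=\eta,\qquad\delta\lambda=\xi,\qquad\delta\A=-*d\eta-d\xi+d\epsilon+\rho(\tilde\A)\epsilon .
\end{equation}
The change of variables $(\A,y,\lambda)\to(\tilde\A,y,\lambda)$ is local and has a local inverse. In the new variables, $y$ and $\lambda$ do not occur in the action. So $S'$ is equivalent to $S$ on any spacetime.

For the Dirac analysis, divide the field components into
\begin{equation}
x=(y_s,\ q,\ \lambda_s),\quad q=\A^Q_s,\qquad\qquad u=(\A^P_s,\ \A_t,\ y_t,\ \lambda_t).
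\end{equation}
The velocities $\dot u$ do not occur in (\ref{Sp}). The dependence on $\dot x$ has the form
\begin{equation}\label{vel}
\mathcal L'=(\mathsf M\dot y_s+\nu)\cdot\dot q+\ell(\dot y_s,\dot\lambda_s),
\end{equation}
where $\nu$ contains no velocities. The matrix $\mathsf M$ represents the bilinear form $\langle*(dt\wedge\dot y_s),dt\wedge\dot q\rangle$. It is invertible, because $g$ pairs $P$ with $Q$ and the slices are spacelike. The velocity $\dot\lambda_s$ enters only through $U$, as a shift of the temporal components of the $W^{\rm m}$-valued fields. Hence
\begin{equation}\label{hess}
\frac{\partial^2\mathcal L'}{\partial\dot x\,\partial\dot x}=
\begin{pmatrix}\ast&\mathsf M^T&\ast\\ \mathsf M&0&0\\ \ast&0&-U_{tt}\end{pmatrix},\qquad
\det=\pm(\det\mathsf M)^2\det U_{tt}(\tilde\A).
\end{equation}
By (R1) the determinant is nonzero, whatever the entries marked $\ast$. The primary constraints are thus exactly $\pi_u\approx0$, and their multipliers are the velocities $\dot u$.

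Next we show that gauge transformations can change these multipliers arbitrarily without changing the canonical data. Fix a time $t_0$ and put $\tau=t-t_0$. Let $n$ be a time-independent spatial form of compact support, with the degree and values required in each line below. At $\tau=0$ the transformations (\ref{gt}) give
\begin{equation}\label{table}
\begin{array}{ll}
\eta=\frac12\tau^2n:&\delta\dot\A^P=-*(dt\wedge n),\\[2pt]
\eta=d(\frac12\tau^2n):&\delta\dot y=dt\wedge n,\\[2pt]
\xi=\frac12\tau^2n:&\delta\dot\A=-dt\wedge n\quad(\text{values in }W^{\rm m}),\\[2pt]
\xi=d(\frac12\tau^2n):&\delta\dot\lambda=dt\wedge n,\\[2pt]
\epsilon=\frac12\tau^2n:&\delta\dot\A=dt\wedge n\quad(\text{values in }W^{\rm g}).
\end{array}
\end{equation}
In each case the variations of all fields, and of all other velocities, vanish at $\tau=0$. In particular $\delta\dot x=0$, so the momenta do not change either. The spatial part of $*(dt\wedge n)$ is arbitrary, and the other four lines cover all temporal components. Together, these transformations produce any $\delta\dot u$ of compact support.

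Let $\Phi$ be any constraint, primary or not, and write $\nabla\Phi=\partial_t\Phi+[\Phi,H]$. Along every solution,
\begin{equation}\label{cons}
\nabla\Phi+\Big[\Phi,\int\dot u\,\pi_u\Big]=0,
\end{equation}
with $\dot u$ treated as a multiplier. A gauge variation of a solution solves the linearized equations, so it preserves (\ref{cons}). Applying (\ref{table}) at $t_0$ gives $[\Phi,\int\delta\dot u\,\pi_u]=0$ for arbitrary $\delta\dot u$, at every point of the constraint surface. So every primary constraint is first-class, and no multiplier is fixed.

Equation (\ref{cons}) now gives $\nabla\Phi\approx0$ for every constraint. All further constraints are obtained from the primary ones by applying $\nabla$ repeatedly. If $\Phi$ is first-class and $\Phi'$ is any constraint, the Jacobi identity gives
\begin{equation}
[\nabla\Phi,\Phi']=\nabla[\Phi,\Phi']-[\Phi,\nabla\Phi']\approx0 .
\end{equation}
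By induction, all constraints are first-class. The argument does not need the gauge algebra to be closed or irreducible.

The same proof applies when the Einstein-Hilbert action is added, provided (R2) holds for every metric. The Lagrangian (\ref{Sp}) contains no derivatives of the metric. In ADM variables, the matrix (\ref{hess}) therefore acquires only a separate block for the spatial metric, which is invertible for $D\ge3$. The lapse and shift join the variables $u$. A diffeomorphism with vector field $\frac12\tau^2n^\mu$ leaves all fields unchanged at $\tau=0$. It changes the velocities of the lapse and shift arbitrarily, and otherwise changes only the velocities of temporal components of forms. This supplies the missing lines of (\ref{table}).

\medskip\noindent\textbf{Theorem 2.} \emph{Every polarizable model satisfying (R1) and (R2) is equivalent to the manifestly covariant first-derivative action (\ref{Sp}), all of whose constraints are first-class. This holds on any background metric, and also with dynamical Einstein gravity.}

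\medskip
Theorems 1 and 2 show that polarizability is necessary and sufficient. In four dimensions every model of the class can be converted. In five dimensions the obstruction appears only if an internal symmetry is to be kept. For example, a pair of $2$-forms with $g_{IJ}=\varepsilon_{IJ}$, rotated by $\Gamma=U(1)$, has no invariant line in $W_2$. It can be converted, but not with the $U(1)$ acting as in (C1).

\subsection{St\"uckelberg coupling}

We evaluate the Hamiltonian path integral in Minkowski space, at the same formal level as \cite{S}. After the primary constraints have been used to remove $\pi_u$, it reads
\begin{equation}
Z'=\int\mathcal D(x,u,\pi_x)\,\mu\,\exp\Big\{\mathrm i\int d^Dx\,(\pi_x\cdot\dot x-\mathcal H)\Big\},
\end{equation}
where $\mu$ again contains gauge conditions on the fields and their determinant. From (\ref{vel}),
\begin{equation}
\mathcal H=\pi_y\cdot w+h(w,\pi_\lambda),\qquad w=\mathsf M^{-1}(\pi_q-\nu),
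\end{equation}
where $h$ is the Legendre transform of $\ell$ in its second argument.

For every potential, $\mathcal H$ is linear in $\pi_y$. Integrating over $\pi_y$ gives $\delta(\dot y_s-w)$. The integral over $\pi_q$ then sets $\pi_q=\mathsf M\dot y_s+\nu$, with a constant Jacobian. If $U_{tt}$ is constant, the remaining integral over $\pi_\lambda$ is Gaussian with a constant determinant. Up to normalization,
\begin{equation}\label{Z}
Z'=\int\mathcal D(\A,y,\lambda)\,\mu\,e^{\mathrm iS'[\A,y,\lambda]} .
\end{equation}
For a general $U$, the last integral involves no derivatives of $\pi_\lambda$. Its stationary point again gives (\ref{Z}). The corrections carry factors of $\delta^D(0)$ and vanish in dimensional regularization.

The fields $y$ and $\lambda$ are St\"uckelberg fields. The gauge $y=\lambda=0$ has unit Faddeev-Popov determinant. In this gauge, the correlation functions of $\tilde\A$ become those of $\A$ in the original theory.

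\subsection{Chern-Simons coupling}

Suppose the model is not polarizable. We add $r$-forms $C$ with the decoupled action $\frac12\int g'_{ab}\,C^a\wedge dC^b$, where $g'$ is invertible. Their equation is $dC=0$, so they have no local degrees of freedom. They satisfy (R2), so Theorems 1 and 2 apply to the enlarged model. If $C$ takes values in a copy of $W_r$ and $g'=-g$, the diagonal is an invariant Lagrangian subspace. The obstruction can therefore always be cancelled. For trivial $\Gamma$ and $D=4k+3$, it is cancelled exactly when $\operatorname{sig}g'=-\operatorname{sig}g|_{W_r}$. The least number of added fields is then the absolute value of this signature.

We now apply this in $D=3$. Let $A$ take values in a compact Lie algebra $\mathfrak g$, whose positive invariant metric is included in the dot product. Define
\begin{equation}
f_0=A,\qquad f_1^\mu=\tfrac12\varepsilon^{\mu\nu\rho}F_{\nu\rho}(A),\qquad f_{j+1}=\mathcal Df_j\quad(j\ge1),
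\end{equation}
where $(\mathcal Dv)^\mu=\varepsilon^{\mu\nu\rho}(\partial_\nu v_\rho+[A_\nu,v_\rho])$. For $n\ge1$ and $(\kappa,\gamma)\ne(0,0)$, consider
\begin{equation}\label{fam}
\mathcal L=k\,\mathcal L_{CS}(A)+\frac\kappa2f_n\cdot\mathcal Df_n+\frac\gamma2\mathcal Df_n\cdot\mathcal Df_n+V(f_0,\dots,f_n).
\end{equation}
The Lorentz-invariant function $V$ is arbitrary, subject to one of two conditions. In the massive case, $\partial^2V/\partial A_0\partial A_0$ is invertible. In the gauge case, $V$ is gauge invariant and independent of $f_0$.

The order of the model is $2n+2$ if $\gamma\neq0$ and $2n+1$ if $\gamma=0$. After integration by parts, the family contains every kinetic term $f_1\cdot R(\mathcal D)f_1$ with $R$ a nonconstant polynomial. The model (\ref{mecs}) is the case $\mathfrak g=\mathbb R$, $n=1$, $k=\gamma=0$ with quadratic $V$.

Treat $f_1,\dots,f_n$ as independent fields and introduce $1$-forms $w_j$:
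\begin{align}\label{fo}
\mathcal L={}&k\,\mathcal L_{CS}(A)+w_0\cdot\big(\tfrac12\varepsilon F(A)-f_1\big)+\sum_{j=1}^{n-1}w_j\cdot(\mathcal Df_j-f_{j+1})\nonumber\\
&+\frac\kappa2f_n\cdot\mathcal Df_n+V+\Big[w_n\cdot\mathcal Df_n-\frac1{2\gamma}w_n\cdot w_n\Big].
\end{align}
The bracket is omitted when $\gamma=0$. The new fields are auxiliary, and eliminating them returns (\ref{fam}). The action is now of the form (\ref{S}).

The commutator terms in (\ref{fo}) are wedge products. They are at most linear in temporal components and do not contribute to $U_{tt}$. In the massive case we take $W^{\rm g}=0$. In the temporal components of $(A;\,f_1,\dots,f_n;\,w_0,\dots,w_{n-1})$,
\begin{equation}
-U_{tt}=\begin{pmatrix}V_{AA}&V_{Af}&0\\V_{fA}&V_{ff}&-1\\0&-1&0\end{pmatrix},
\end{equation}
with a further block $-1/\gamma$ if $\gamma\neq0$. Its determinant is a nonzero multiple of $\det V_{AA}$, so (R1) holds. In the gauge case we put $A$ in $W^{\rm g}$. The first row and column are then absent, the remaining matrix is invertible, and (R2) is Yang-Mills invariance. If $V$ is quadratic, $U_{tt}$ is constant and no $\delta^3(0)$ terms arise in (\ref{Z}).

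It remains to read off the pairing. The $w_j$ span an isotropic subspace, and each $w_j$ is paired with $f_j$. If $\gamma\ne0$, this subspace is Lagrangian. If $\gamma=0$, the field $f_n$ is left unpaired and the signature is $\operatorname{sgn}(\kappa)\dim\mathfrak g$. For the negative statement below we assume, as in Theorem 1, that $V$ is stationary and satisfies the above condition at the origin.

\medskip\noindent\textbf{Theorem 3.} \emph{At even order, every model (\ref{fam}) has a complete, manifestly covariant conversion. At odd order it has no complete conversion. One exists after adding $\dim\mathfrak g$ decoupled Abelian CS fields with sign opposite to $\kappa$, and fewer do not suffice.}

\medskip
In particular, no local rotation-covariant GU removes the last second-class pair of the MECS-Proca model. The two vector fields in (\ref{L2}) are also the fewest possible. For the model with its CS field, the space (\ref{P}) contains four rotation doublets of spin one. In a first-derivative Lagrangian, each irreducible non-scalar tensor supplies only two such doublets, one among the coordinates and one among the momenta.

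Finally, the massive models have a complete first-class description by $1$-forms alone, which is the counterpart of the CS-coupled theory of \cite{S}. Following \cite{DJ1,IW}, add $-\frac12\int\langle C,dC\rangle$ to (\ref{S}) and put $C=\A-\mathcal B$. This gives $\int[\langle\A,d\mathcal B\rangle-U(\A)-\frac12\langle\mathcal B,d\mathcal B\rangle]$. Where the full Hessian $U''$ is invertible, $\A$ is auxiliary, and eliminating it gives
\begin{equation}\label{dual}
S''=\int\Big[U^*(d\mathcal B)-\tfrac12\langle\mathcal B,d\mathcal B\rangle\Big],
\end{equation}
with $U^*$ the Legendre transform of $U$. Up to constant invertible factors, the Hessian in $\dot{\mathcal B}_s$ is the spatial block of $(U'')^{-1}$. Its determinant is $\det U_{tt}/\det U''\neq0$. The remaining components $\mathcal B_t$ are pure gauge under $\delta\mathcal B=d\epsilon$. The argument following (\ref{table}) then shows that all constraints of (\ref{dual}) are first-class.

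\section{Conclusions}\label{s4}

For interacting theories of forms whose temporal components are auxiliary or pure gauge, a complete covariant first-class conversion exists exactly when the middle-degree pairing has an invariant Lagrangian subspace. When it does, the substitution (\ref{sub}) gives the conversion in closed form, with finitely many fields and a covariant path integral. When it does not, decoupled CS fields remove the obstruction.

For the MECS-Proca model, this explains why the unfixing of \cite{S} had to be partial and gives the purely first-class Lagrangian (\ref{L2}). The same conclusions hold for its non-Abelian, self-interacting extensions of every odd order, while those of even order need no CS field.

A conversion does not change the spectrum, so the ghosts found in \cite{S} remain. Fermions are not covered by our assumptions. Nor are theories with longer chains of second-class constraints, such as massive gravity.

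\end{document}
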